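\documentclass[leqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\scal}{\operatorname{Scal}}
\newcommand{\vol}{\operatorname{Vol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\co}{{\mathcal O}}
\newcommand{\e}{{\varepsilon}}
\newcommand{\xt}{\mathrm{xt}_{n+1}}

\begin{document}
\setcounter{tocdepth}{1}
\title{Scalar curvature and local extent: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Veronelli recovers the scalar curvature of an $n$-dimensional
Riemannian manifold from the largest mean distance between $n+1$ points of a
small ball. We give a short proof, with the same remainder term. It rests on a
sum-of-squares identity and on the fact that a square matrix with almost
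orthonormal columns has almost orthonormal rows.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Scalar curvature measures how the size of a small ball in an $n$-dimensional
Riemannian manifold $(M,g)$ departs from its Euclidean value. When size means
volume, this is the classical formula
\[
\vol_g(\bar B^M_\e(x))=\vol(\bar B_\e^{\R^n})
\Big(1-\frac{\scal_g(x)}{6(n+2)}\,\e^2+o(\e^2)\Big)
\]
for the closed ball of radius $\e$ about $x$; see \cite{Gray}. Size can also be
measured with finitely many distances. In their work on recognition problems,
K. Grove and S. Markvorsen \cite{GM} studied the \textsl{$q$-extent} of a
compact metric space $X$,
\[
\mathrm{xt}_q(X):=\binom q2^{-1}\max_{x_1,\dots,x_q\in X}\ \sum_{i<j}d_X(x_i,x_j),
\]
and bounded it in terms of a lower curvature bound. G. Veronelli \cite{Ve}
then showed that the $(n+1)$-extent of small balls detects the scalar
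curvature. The purpose of this note is to give a short proof of that result.

\begin{theorem}[Veronelli]\label{th_main}
At every interior point $x$ of a smooth Riemannian $n$-manifold $(M,g)$ one
has, as $\e\to0$,
\begin{align*}
\xt(\bar B_\e^M(x))
&=\xt(\bar B_1^{\R^n})\,\e-\frac16\sqrt{\frac{n+1}{2n^5}}\,\scal_g(x)\,\e^3+\co(\e^4)\\
&=\sqrt{\frac{2(n+1)}{n}}\;\e\,\Big\{1-\frac{\scal_g(x)}{12n^2}\,\e^2+\co(\e^3)\Big\}.
\end{align*}
\end{theorem}

Dividing by the extent of the Euclidean ball of the same radius gives

\begin{corollary}\label{coro_main}
Under the same assumptions,
\[
\scal_g(x)=\lim_{\e\to0}\frac{12n^2}{\e^2}
\Big\{1-\frac{\xt(\bar B_\e^M(x))}{\xt(\bar B_\e^{\R^n})}\Big\}.
\]
\end{corollary}

The only earlier proof we know is the original one; our comparisons and
numbering refer to the arXiv version of \cite{Ve}. There, a maximizing
configuration is moved close to a fixed regular simplex by an isometry, which
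is built one dimension at a time (Proposition 6, Lemmas 7 and 8). The curvature
terms are then summed over that simplex by two further inductions (Lemmas 10
and 11).

We keep Veronelli's plan of comparing a maximizer with a regular simplex in
normal coordinates, but we need neither the isometry nor any induction. The
reason is that the curvature sum depends on the points $P_i$ only through the
matrix $\sum_iP_iP_i^{\top}$, and this matrix is controlled directly by the
distances. The proof has three parts.
\begin{itemize}
\item An exact identity, Lemma \ref{lem_sos}, which shows at once that a
maximizer has nearly equal sides. It is the familiar convexity argument for
the optimality of the regular simplex (see \cite{Li,Co}, and
\cite[Proposition 6]{Ve} for a quantitative form), with the error terms kept
and with Riemannian distances allowed in place of Euclidean ones.
\item A trace computation, Proposition \ref{prop_frame}, which evaluates the
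curvature sum for every configuration with nearly equal sides on or near the
unit sphere. It replaces all four inductive lemmas, and it is the main
simplification. Its tools are standard in frame theory: a regular simplex is
the projection of an orthogonal basis, and the Gram matrix and the frame
operator have the same Hilbert--Schmidt norm. The latter is the usual route to
the Welch bound; see \cite{We,BF} and \cite[Section 5]{FJMW}.
\item The known expansion of the squared distance in normal coordinates
\cite{Br}, Lemma \ref{lem_dist}. It is quoted in \cite{Ve}; we include a proof.
\end{itemize}
We quote only two textbook facts: small balls are convex, and the metric has
the Taylor expansion \eqref{eq_riemann} in normal coordinates.

The \textit{boundary extent} $\partial\xt$ of a ball is defined in \cite{Ve} by
letting the $n+1$ points range over the bounding sphere only. Our argument
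covers it too.

\begin{theorem}[Veronelli]\label{th_bdy}
Theorem \ref{th_main} and Corollary \ref{coro_main} remain true with
$\partial\xt$ in place of $\xt$.
\end{theorem}

Section \ref{sect_proof} contains the proofs. At its end we show that changing
one line gives the analogue for $p$-th powers of the distance, $0<p<2$.

\section{Proof of the extent expansion}\label{sect_proof}

We begin in Euclidean space. Write
\[
B:=\bar B_1^{\R^n},\qquad \ell:=\sqrt{\frac{2(n+1)}n},
\qquad\text{so that}\qquad \binom{n+1}2\ell^2=(n+1)^2 .
\]
A \textsl{configuration} is a tuple $P=(P_1,\dots,P_{n+1})$ of points of $B$.
We denote by $S$ a regular simplex inscribed in $B$; thus $|S_i|=1$,
$\sum_iS_i=0$ and $|S_i-S_j|=\ell$ for $i\ne j$.

\begin{lemma}\label{lem_sos}
For any configuration $P$ and any real numbers $d_{ij}$, $1\le i<j\le n+1$,
\begin{equation}\label{eq_sos}
2\ell\sum_{i<j}(\ell-d_{ij})=\Delta+\sum_{i<j}\big(|P_i-P_j|^2-d_{ij}^2\big),
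\end{equation}
where $\Delta$ is the following sum of nonnegative terms:
\begin{equation}\label{eq_delta}
\Delta:=\sum_{i<j}(\ell-d_{ij})^2+(n+1)\sum_i\big(1-|P_i|^2\big)+\Big|\sum_iP_i\Big|^2 .
\end{equation}
In particular $\xt(B)=\partial\xt(B)=\ell$.
\end{lemma}

\begin{proof}
Sum the identity
\begin{equation}\label{eq_scalar}
2\ell(\ell-d)=(\ell-d)^2+\ell^2-d^2
\end{equation}
over $d=d_{ij}$, and use
\[
\sum_{i<j}\big(\ell^2-|P_i-P_j|^2\big)=(n+1)^2-(n+1)\sum_i|P_i|^2+\Big|\sum_iP_i\Big|^2 .
\]
This gives \eqref{eq_sos}. Taking $d_{ij}=|P_i-P_j|$ shows that the mean
distance is at most $\ell$, and $S$ attains this value.
\end{proof}

Now fix $x\in\operatorname{int}(M)$ and identify $T_xM$ with $\R^n$ by an
orthonormal basis. Let $R$ be the curvature tensor at $x$, with the sign for
which $R(u,v,v,u)$ is the sectional curvature when $u,v$ are orthonormal. Then
$\scal_g(x)=\sum_{a,b}R_{abba}$. Set
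\[
K(P):=\sum_{i<j}R(P_i,P_j,P_j,P_i),\qquad K_0:=\frac{(n+1)^2}{2n^2}\scal_g(x).
\]
All $\co$-terms refer to $\e\to0$. Their constants depend only on $(M,g,x)$
and on the constants in the hypotheses, not on the points chosen in $B$.

\begin{proposition}\label{prop_frame}
If a configuration $P$ satisfies $|P_i|^2=1+\co(\e)$ and
$|P_i-P_j|^2=\ell^2+\co(\e)$ for all $i\neq j$, then $K(P)=K_0+\co(\e)$.
\end{proposition}

\begin{proof}
By polarization, $\langle P_i,P_j\rangle=-\frac1n+\co(\e)$ for $i\ne j$. Let
$Q$ be the square matrix of order $n+1$ whose $i$-th column is
$(P_i,n^{-1/2})$, and put $\lambda=\frac{n+1}n$. The entries of $Q^\top Q$ are
$\langle P_i,P_j\rangle+\frac1n$, so $Q^\top Q=\lambda I+\co(\e)$. Since $Q$ is
square and the trace is cyclic,
\[
\tr\big[(QQ^\top-\lambda I)^2\big]=\tr\big[(Q^\top Q-\lambda I)^2\big]=\co(\e^2).
\]
The left side is the sum of the squares of the entries of $QQ^\top-\lambda I$.
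Hence the upper left $n\times n$ block of $QQ^\top$, which is
$T:=\sum_iP_iP_i^\top$, equals $\lambda I+\co(\e)$. Finally $R(u,v,v,u)$ is
symmetric in $u,v$ and vanishes for $u=v$, so multilinearity gives
\begin{align*}
2K(P)=\sum_{i,j}R(P_i,P_j,P_j,P_i)
&=\sum_{a,a',b,b'}R_{abb'a'}\,T_{aa'}T_{bb'}\\
&=\lambda^2\scal_g(x)+\co(\e).\qedhere
\end{align*}
\end{proof}

We turn to the manifold. For small $\e$, the map $\phi_\e(u)=\exp_x(\e u)$ is a
diffeomorphism from $B$ onto $\bar B^M_\e(x)$, and any two points of this ball
are joined by a minimizing geodesic that stays in it \cite[Chapter 6]{Lee}. Let
\[
d_\e(u,v):=\e^{-1}d_g(\phi_\e(u),\phi_\e(v))\in[0,2]
\]
be the rescaled distance on $B$. The proof of the next lemma is postponed until
after that of the theorems.

\begin{lemma}\label{lem_dist}
Uniformly for $u,v\in B$,
\[
d_\e(u,v)^2=|u-v|^2-\frac{\e^2}3R(u,v,v,u)+\co(\e^3).
\]
\end{lemma}

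\begin{proof}[Proof (of Theorems \ref{th_main} and \ref{th_bdy})]
For a configuration $P$, apply Lemma \ref{lem_sos} with
$d_{ij}=d_\e(P_i,P_j)$. Call the left side of \eqref{eq_sos} $F(P)$, and write
$\Delta(P)$ for \eqref{eq_delta}. By the definition of the extent,
\begin{equation}\label{eq_min}
\min F=2(n+1)^2\Big\{1-\frac{\xt(\bar B^M_\e(x))}{\ell\e}\Big\},
\end{equation}
while by Lemma \ref{lem_dist} every configuration satisfies
\begin{equation}\label{eq_key}
F(P)=\Delta(P)+\frac{\e^2}3K(P)+\co(\e^3).
\end{equation}

For the regular simplex, Lemma \ref{lem_dist} gives $d_{ij}=\ell+\co(\e^2)$,
so $\Delta(S)=\co(\e^4)$. By \eqref{eq_key} and Proposition \ref{prop_frame},
\[
F(S)=\frac{\e^2}3K_0+\co(\e^3).
\]

Let $P$ minimize $F$. Since $F(P)\le F(S)$ and $K$ is bounded, \eqref{eq_key}
gives $\Delta(P)=\co(\e^2)$. Each term of \eqref{eq_delta} is then
$\co(\e^2)$, so $|P_i|^2=1+\co(\e^2)$ and $d_{ij}=\ell+\co(\e)$. By Lemma
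\ref{lem_dist}, also $|P_i-P_j|^2=\ell^2+\co(\e)$. Thus Proposition
\ref{prop_frame} applies to $P$ as well, and \eqref{eq_key} with
$\Delta(P)\ge0$ yields
\[
\frac{\e^2}3K_0+\co(\e^3)\le F(P)\le F(S)=\frac{\e^2}3K_0+\co(\e^3).
\]
Inserting this in \eqref{eq_min}, we obtain
\[
1-\frac{\xt(\bar B^M_\e(x))}{\ell\e}
=\frac{K_0\,\e^2}{6(n+1)^2}+\co(\e^3)
=\frac{\scal_g(x)}{12n^2}\,\e^2+\co(\e^3).
\]
This is the second formula of Theorem \ref{th_main}. The first is the same
formula, because $\xt(B)=\ell$ and
$\frac{\ell}{12n^2}=\frac16\sqrt{\frac{n+1}{2n^5}}$.

Since $S$ lies on the unit sphere, the argument is unchanged if $F$ is
minimized over configurations on that sphere only. This proves Theorem
\ref{th_bdy}.
\end{proof}

We still owe the expansion of the distance.

\begin{proof}[Proof (of Lemma \ref{lem_dist})]
The metric $g^\e:=\e^{-2}\phi_\e^*g$ on $B$ has components $g_{ab}(\e z)$, where
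$g_{ab}$ are the components of $g$ in normal coordinates at $x$. Riemann's
Taylor expansion of $g_{ab}$ (see \cite{Br} or \cite[Chapter 10]{Lee}) reads
\begin{equation}\label{eq_riemann}
g^\e_z(\xi,\xi)=|\xi|^2-\frac{\e^2}3R(z,\xi,\xi,z)+\co(\e^3)|\xi|^2,
\qquad z\in B,\ \xi\in\R^n.
\end{equation}
The first derivatives of $g_{ab}$ vanish at the origin, so the Christoffel
symbols of $g^\e$ are $\co(\e^2)$.

Let $\gamma:[0,1]\to B$ be a minimizing $g^\e$-geodesic from $u$ to $v$. Its
speed is $d_\e(u,v)\le2$, so $\gamma'=\co(1)$, and the geodesic equation gives
$\gamma''=\co(\e^2)$. As $\gamma'$ has mean value $w:=v-u$, it follows that
$\gamma'(t)=w+\co(\e^2)$ and $\gamma(t)=u+tw+\co(\e^2)$. Therefore
\[
\int_0^1|\gamma'|^2\,dt=|w|^2+\int_0^1|\gamma'-w|^2\,dt=|w|^2+\co(\e^4),
\]
and, by the skew-symmetries of $R$,
\[
R(\gamma,\gamma',\gamma',\gamma)=R(u+tw,w,w,u+tw)+\co(\e^2)=R(u,v,v,u)+\co(\e^2).
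\]
Now insert \eqref{eq_riemann} in
$d_\e(u,v)^2=\int_0^1g^\e_\gamma(\gamma',\gamma')\,dt$.
\end{proof}

\subsection*{Other powers of the distance}

Let $\mathrm{xt}^{(p)}_{n+1}$ be defined like $\xt$, with each distance raised
to the power $p$. For $1\le p<2$ the following result is
\cite[Theorem 12]{Ve}, where it is derived from a quantitative H\"older
inequality.

\begin{theorem}\label{th_p}
For $0<p<2$ and $(M,g,x)$ as in Theorem \ref{th_main},
\[
\mathrm{xt}^{(p)}_{n+1}(\bar B^M_\e(x))
=(\ell\e)^p\Big\{1-\frac{p\,\scal_g(x)}{12n^2}\,\e^2+\co(\e^3)\Big\}.
\]
\end{theorem}

\begin{proof}
Replace \eqref{eq_scalar} by
\[
\tfrac2p\,\ell^{2-p}(\ell^p-d^p)=h(d)+\ell^2-d^2,
\]
which defines $h$. We have $h(\ell)=0$ and $h''(\ell)=2(2-p)>0$, and for $d>0$
the derivative $h'(d)=2d^{p-1}(d^{2-p}-\ell^{2-p})$ has the sign of $d-\ell$.
Hence $h(d)/(\ell-d)^2$ extends to a positive continuous function on $[0,2]$,
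and so lies between two positive constants.

The proof above therefore applies word for word, with $h(d_{ij})$ in place of
$(\ell-d_{ij})^2$ in \eqref{eq_delta} and with
$F(P)=\frac2p\ell^{2-p}\sum_{i<j}(\ell^p-d_{ij}^p)$. It gives
\[
\frac2p(n+1)^2\Big\{1-\frac{\mathrm{xt}^{(p)}_{n+1}(\bar B^M_\e(x))}{(\ell\e)^p}\Big\}
=\min F=\frac{\e^2}3K_0+\co(\e^3),
\]
which is the claim.
\end{proof}

\end{document}
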